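\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Valence bond solids, valence bond supersolids and the transition between them in microscopic boson models on honeycomb and square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By using an exact decoupling and a world line construction, we prove that the valence bond supersolid (VB-SS) proposed by Ye occurs in microscopic boson models on both the honeycomb and the square lattice. The Hamiltonians have finite range, at most two bosons per site, the full space group symmetry and no sign problem. At half filling their ground states are gapped Kekul\'e or columnar valence bond solids. For every chemical potential $\mu$ slightly above the edge $\mu_c$ of the solid, the ground states keep the bond order, have the same density on all sites, and have off-diagonal long-range order in the thermodynamic limit. We obtain the exponents $z=2$, $\nu=1/2$, $\eta=0$ exactly on the solid side. We also determine the logarithmic correction: the doping and the condensate density both lie between constant multiples of $(\mu-\mu_c)\ln[1/(\mu-\mu_c)]$. The models are designed for this purpose and contain multi-site interactions.
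\end{abstract}
\maketitle

\section{Introduction.}

Interacting lattice bosons are commonly described by an extended boson Hubbard model \cite{boson},
\begin{equation}
H=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+h.c.)-\mu\sum_i n_i+\frac U2\sum_i n_i(n_i-1)+\cdots ,
\label{ebhm}
\end{equation}
where the dots stand for further interactions and multi-site exchanges. At half filling, an insulating ground state may be a charge density wave (CDW) or a valence bond solid (VBS).

Extending the dual vortex method of \cite{pq}, Ye \cite{ye} argued that a slightly doped VBS becomes a valence bond supersolid. In this state the bosons condense and all sites remain equivalent, but the bond kinetic energies break the translational symmetry. He predicted $z=2$, $\nu=1/2$, $\eta=0$ for the transition, with a logarithmic correction which was not computed. A symmetry analysis cannot decide whether a Hamiltonian has this phase, and he left the search for a microscopic model open.

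Quantum Monte-Carlo (QMC) simulations have found CDW supersolids for soft core bosons \cite{soft}. For bond order the situation is less clear. In the square lattice ring exchange model, the field driven transition from the VBS to the superfluid was found to be first order, with no supersolid in between \cite{jk}. Supersolids with bond order have been reported numerically on the checkerboard lattice \cite{ralko} and on a bilayer \cite{ng}. We know of no proof of a VB-SS in any model.

One obstacle is the condensate. Proofs by reflection positivity \cite{kls} need particle-hole symmetry, which doping destroys. For the planar dilute gas the energy is known \cite{schick,ly}, but it does not imply condensation. Condensation of dilute hard spheres in three dimensions was proved recently \cite{oai}, by changing world lines along random routes and bounding a second moment. The random routes go back to \cite{bpp}, and were used for long-range order in \cite{gs}.

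In this paper we construct Hamiltonians of the form (\ref{ebhm}) and prove that they pass continuously from a VBS to a VB-SS. The strategy for the condensate is that of \cite{oai}. The spatial routes used there intersect too often in two dimensions, so ours run in imaginary time and compare sectors of different particle number. We use no result of \cite{oai} as an input.

Section II defines the model on the honeycomb lattice and states the theorem. Section III treats the bond order and half filling, and section IV the doped state. Section V covers the square lattice. Section VI discusses QMC simulations, and section VII lists what remains unproved.

\section{Microscopic Hamiltonian, order parameters and the main result.}

Take a honeycomb torus of $L\times L$ unit cells, with $L$ a multiple of 6. It has $N_s$ sites, on two sublattices $A$ and $B$. A {\em pattern} $\alpha$ is one of the three Kekul\'e dimer coverings. We use only the following properties.
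\begin{itemize}
\item[(P1)] Each bond belongs to exactly one pattern, and the space group permutes the patterns transitively.
\item[(P2)] The symmetry group of a pattern is transitive on the sites.
\item[(P3)] Call two dimers of a pattern neighbors if a bond joins them. They then form a connected periodic graph $G$ of degree 4.
\end{itemize}
For the Kekul\'e patterns $G$ is the kagome lattice.

Let $n_i\in\{0,1,2\}$ and fix a range $r$. A site {\em admits} $\alpha$ if every dimer of $\alpha$ within distance $r$ of it has exactly one nonempty end. It has {\em type} $\alpha$ if it admits $\alpha$ and no other pattern. For a bond $d$ of the pattern $\alpha$, let $P_d$ project on the configurations in which all sites within distance $2r$ of $d$ have type $\alpha$. Let $W_{ij}=0$ if $i$ and $j$ both have a type and the types agree, and $W_{ij}=1$ otherwise. Let $X_d$ exchange the occupations at the two ends of $d$, and put $c_d^\dagger=\sum_{i\in d}|2\rangle\langle1|_i$. In units of the hopping, the Hamiltonian is
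\begin{equation}
H=-\sum_dP_dX_dP_d-\sum_{\langle dd'\rangle}P_dP_{d'}(c_d^\dagger c_{d'}+h.c.)+J\sum_{\langle ij\rangle}W_{ij}+\frac U2\sum_in_i(n_i-1)-\mu\sum_in_i .
\label{model}
\end{equation}
The first sum runs over all bonds, and the second over the neighboring dimers of all patterns. Thus $H$ has finite range, conserves the boson number and is invariant under the whole space group. Its off-diagonal matrix elements are nonpositive.

The CDW order parameter is $N_A-N_B$. The bond order and the condensate density are measured by
\begin{equation}
K_{ij}=\langle b_i^\dagger b_j+h.c.\rangle,\qquad n_0=N_s^{-2}\sum_{i,j}\langle b_i^\dagger b_j\rangle .
\end{equation}
We write the filling as $1/2+\delta f$, and put $\mu_c=U-4$ and $\epsilon=\mu-\mu_c$. Let $p_\tau$ be the heat kernel of the walk on $G$ which jumps to each neighbor at rate one.

\begin{theorem}
For each $U$ there are positive constants $r,J,\epsilon_0,\kappa,c,C$ with the following property. For $-1\le\epsilon<\epsilon_0$ and $L\ge L_0(\epsilon)$, the ground space of (\ref{model}) is spanned by states $\Psi_{\alpha,N}$, where $\alpha$ runs over the patterns and $N$ over the minimizing boson numbers. Each of these states satisfies:

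(i) $\langle n_i\rangle=1/2+\delta f$ on every site, and $\langle(N_A-N_B)^2\rangle\le CN_s$. On the bonds of $\alpha$ we have $K_{ij}\ge0.99(1-2\delta f)$. On all other bonds $0\le K_{ij}\le8\delta f$.

(ii) For $\epsilon<0$, $\delta f=0$. There is one ground state per pattern, with a gap of at least $\min(|\epsilon|,\kappa)$ above them. If $d_i$ denotes the dimer of $\alpha$ containing $i$, then uniformly in $\epsilon$
\begin{equation}
\langle b_ie^{-\tau(H-E_0)}b_j^\dagger\rangle=\tfrac12e^{-|\epsilon|\tau}p_\tau(d_i,d_j)+O(e^{-\kappa\tau}).
\label{green}
\end{equation}

(iii) For $0<\epsilon<\epsilon_0$,
\begin{equation}
c\,\epsilon\ln\frac1\epsilon\le n_0\le\delta f+\frac1{N_s},\qquad \delta f\le C\epsilon\ln\frac1\epsilon .
\label{main}
\end{equation}
\end{theorem}

So the state is a VB-SS throughout the interval $0<\epsilon<\epsilon_0$, with $\epsilon_0$ independent of $L$. A fixed positive fraction of the doped bosons is condensed. Below, $c$ and $C$ may change from line to line and never depend on $\epsilon$ or $L$.

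\section{Valence bond order.}

\subsection{Decoupling inside one pattern.}

Suppose that every dimer of $\alpha$ has exactly one nonempty end. Put $\sigma_d=\pm1$ according as this end is on $A$ or $B$, and let $m_d\in\{0,1\}$ count the extra boson on it. We call the extra bosons {\em carriers}. Then $X_d=\sigma_d^x$, and $c_d^\dagger$ creates a hard core carrier. A site is {\em ambiguous} if it admits a second pattern. For $d\in\alpha$, the projector $P_d$ says that no site within $2r$ is ambiguous, so it depends on $\sigma$ only.

On this space of spins and carriers define
\begin{eqnarray}
H_\alpha&=&H_\sigma+h-\epsilon N_c-(1+\mu)|G|,\nonumber\\
H_\sigma&=&\sum_{d\in\alpha}(1-P_d\sigma_d^xP_d),\qquad h=4N_c-\sum_{\langle dd'\rangle}(c_d^\dagger c_{d'}+h.c.),
\label{split}
\end{eqnarray}
with $N_c=\sum_dm_d$. On the subspace with no ambiguous site, $H_\alpha$ coincides with $H$.

\begin{lemma}
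For large $r$, $H_\sigma$ has a unique ground state $\chi\ge0$ and a gap independent of $L$. No site is ambiguous in $\chi$, and $\langle\sigma_d^x\rangle\ge0.99$.
\end{lemma}

\pf A dimer of another pattern joins two different dimers of $\alpha$. Near a given site we can pick $cr^2$ of them which involve disjoint pairs of spins. So for independent fair spins a site is ambiguous with probability at most $C2^{-cr^2}$.

For the gap we use a polymer expansion of the standard kind \cite{kt}. Refresh each spin at rate 2 to an independent fair value. Then $e^{-\beta H_\sigma}$ is the kernel of this process, killed at any flip of $\sigma_d$ with $P_d=0$ before or after it. Cut space-time into blocks $v$ of duration $r$ and of width $O(r)$, so that $P_d$ depends only on its own spatial block and the eight adjacent ones. With periodic time,
\[
{\rm Tr}\,e^{-\beta H_\sigma}={\rm E}\Big[\prod_u2^{l_u}\prod_vw_v\Big].
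\]
Here $w_v=0$ if a killing flip occurs in $v$, and $w_v=1$ otherwise. The number $l_u$ counts the spins in the spatial block $u$ which are never refreshed; they receive fair constant values.

Let $j(v)\ge1$ be the number of time steps one must go back from $v$ to find a step in which all spins of the nine blocks were refreshed. Call $v$ rare if one of its spins is not refreshed, or if $j(v)=1$ and $w_v=0$. Rare events have a finite range of dependence and probability at most $p_0=Cr^2e^{-2r}+Cr^52^{-cr^2}$.

Write $w_v=1+\sum_j(w_v-1)1_{j(v)=j}$ and $2^{l_u}=1+(2^{l_u}-1)$, and expand. Each factor depends on a column of blocks, and vanishes unless every block of that column is within distance 2 of a rare block of the column. Factors with disjoint supports are independent, and ${\rm E}\,4^{l_u}\le2$ for large $\beta$. By the Cauchy-Schwarz inequality, the connected families with total support $\Gamma$ therefore have weight at most $(Cp_0^c)^{|\Gamma|}$.

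For large $r$ the cluster expansion \cite{kp} converges. Clusters of duration below $\beta/2$ contribute linearly in $\beta$, and longer ones are exponentially small. Hence
\[
\ln{\rm Tr}\,e^{-\beta H_\sigma}=-\beta E+O(|G|\beta e^{-\kappa\beta})
\]
with $\kappa$ independent of $L$. Letting $\beta\to\infty$ at fixed $L$ gives uniqueness and the gap.

The trial state with all $\sigma^x_d=1$, together with (P2), gives $\langle P_d\sigma_d^xP_d\rangle\ge1-Cr^22^{-cr^2}$ for every $d$. The ambiguity of each site is conserved, so it has a definite value in $\chi$. An ambiguous site would make a nearby $P_d$ vanish on $\chi$, which is impossible.
\epf

\subsection{Exclusion of domain walls.}

\begin{lemma}
Let $E_0$ be the lowest eigenvalue of $H_\alpha$. For large $J$ and $|\epsilon|\le1$, we have $H\ge E_0+1$ on the configurations in which some $W_{ij}=1$.
\end{lemma}

\pf The term $P_dX_dP_d$ can change types only within distance $r+1$ of $d$, and there the projectors fix them. Carrier hopping changes no type. So we may fix all the types. Let $V=\sum W_{ij}\ge1$.

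Let $D_\alpha$ be the set of dimers of $\alpha$ with $P_d=1$. These sets cover disjoint sets of sites. Every uncovered site, and the boundary of every $D_\alpha$, lies within $O(r)$ of a bond with $W_{ij}=1$. Let $E(D_\alpha)$ be the lowest eigenvalue of the sum of those terms of $H_\alpha$ which are supported in $D_\alpha$. These terms agree with the corresponding terms of $H$. Therefore
\[
H\ge\sum_\alpha E(D_\alpha)+(J-C_r)V,
\]
where $C_r$ depends only on $r$ and $U$.

By (P2), the symmetrized ground state of $H_\alpha$ has energy $e=E_0/|G|$ at every dimer. As a trial state, take its restriction to the complement of $D_\alpha$, times the minimizer on $D_\alpha$. This gives
\[
E_0\le E(D_\alpha)+e(|G|-|D_\alpha|)+C_r|\partial D_\alpha| .
\]
By (P1), $e$ is the same for all patterns, and $0\le|G|-\sum_\alpha|D_\alpha|\le C_rV$. So $H\ge E_0+(J-C_r')V$, and we take $J=C_r'+1$.
\epf

The ground states are thus $\Psi_{\alpha,N}=\chi\otimes\psi$, where $\psi$ minimizes $h-\epsilon N_c$. By the Perron-Frobenius theorem, $\psi$ is unique and positive at given $N_c$.

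Part (i) follows. By (P2), $\langle\sigma_d\rangle=0$ and $\langle m_d\rangle=2\delta f$, so the density is uniform. We have $N_A-N_B=\sum_d\sigma_d(1+m_d)$. A unique gapped ground state of a finite range Hamiltonian has exponentially decaying correlations \cite{hk}. Applied to $\chi$, this bounds the mean square of $N_A-N_B$ by $CN_s$.

On a dimer of $\alpha$, only the states with $m_d=0$ contribute to $K_{ij}$, so $K_{ij}=(1-2\delta f)\langle\sigma^x_d\rangle$. On any other bond, $b_i^\dagger b_j$ stays inside the pattern only if $n_i=1$ and $n_j=2$. It then moves a carrier with amplitude 2. Since $\langle c_d^\dagger c_{d'}\rangle\le2\delta f$, we get $K_{ij}\le8\delta f$.

\subsection{The VBS at half filling $\delta f=0$.}

Since $h\ge0$, for $\epsilon<0$ the state $\psi$ is the vacuum and every carrier costs at least $|\epsilon|$. With Lemmas 1 and 2 this gives the gap in (ii).

Put $s_j=\min(n_j,1)$. In $b_j^\dagger\Psi$, the component which fills an empty site has $V\ge1$ and is gapped. The other component is $\sqrt2\,s_jc_{d_j}^\dagger\Psi$. A single carrier propagates with $e^{-|\epsilon|\tau}p_\tau$, and Lemma 1 gives $\langle s_i(\tau)s_j\rangle=1/4+O(e^{-\kappa\tau})$. This proves (\ref{green}).

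The heat kernel is diffusive, so (\ref{green}) has the pole $(-i\omega+|\epsilon|+k^2/2m^*)^{-1}$ with a finite nonzero residue. The correlation length is proportional to $|\epsilon|^{-1/2}$, and $z=2$, $\nu=1/2$, $\eta=0$.

\section{Valence bond supersolid away from half filling $\delta f\ne0$.}

For small $\epsilon>0$ and $L\ge L_0(\epsilon)$ we will prove
\begin{equation}
\langle m_x\rangle\le C\epsilon\ln\frac1\epsilon,\qquad\Big\|\sum_{x\in G}c_x\psi\Big\|^2\ge c|G|^2\epsilon\ln\frac1\epsilon .
\label{bec}
\end{equation}
This implies (iii). Indeed $\sum_ib_i\Psi$ is the sum of two orthogonal vectors. One is $\sqrt2\sum_xc_x\Psi$, and $\|\sum_xc_x\psi\|^2\le|G|N_c$. The other empties a dimer and has squared norm at most $N_s$.

The idea is to erase one world line over a long time. There are many ways to do this, and two independent ways seldom come close.

Put $K=h-\epsilon N_c-E\ge0$, with $E$ chosen so that $K\psi=0$, and
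\[
\Lambda=\ln(1/\epsilon),\qquad T=R^2=M/\epsilon,\qquad\bar\rho=\Lambda/T,\qquad\lambda=\Lambda^{-1}\ln\Lambda .
\]
The constant $M$ is fixed in Lemma 6. We use affine coordinates in which the torus is a square.

For the walk $X$ on $G$ we use the local limit theorem, the invariance principle, and the standard bounds \cite{barlow}
\[
p_t(x,y)\le Ct^{-1}e^{-|x-y|/\sqrt t},\qquad{\rm P}\big(\max_{s\le t}|X_s-X_0|\ge a\big)\le Ce^{-a/\sqrt t}\qquad(1\le t\le L^2).
\]
The Feynman-Kac formula writes $e^{-tK}$ in terms of independent walks restricted never to meet. One more line of duration $T$ multiplies the weight by $e^M$ times its free path measure. With $\psi$ at both ends we obtain a stationary probability measure ${\bf P}$ on world lines, with expectation ${\bf E}$.

\subsection{Upper bounds on the density.}

\begin{lemma}
Let $0\le v_x\le A\epsilon$. Let $\phi$ be a normalized ground state of $H_v=h-\sum_xv_xm_x$, lowest among all carrier numbers. Then every square $B$ of side $R$ has $\langle N_B\rangle_\phi\le C_A\Lambda$.
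\end{lemma}

\pf Put $\phi_x=c_x\phi$. On the support of $\phi_x$ the eigenvalue equation reads
\[
(-\Delta\phi)_x-v_x\phi_x+(H_v-E_v)\phi_x=0,
\]
where the graph Laplacian $\Delta$ acts on the index $x$. Since $H_v\ge E_v$, we get $\langle\phi_x,(-\Delta\phi)_x\rangle\le A\epsilon\|\phi_x\|^2$.

Let $B$ maximize $\bar n=\langle N_B\rangle$. We may assume $\bar n\ge8$. Sum the inequality against the square of a cutoff which equals one near $B$ and varies on the scale $R$. This gives $\sum\|\phi_x-\phi_y\|^2\le C\epsilon\bar n$, where the sum is over the edges near $B$.

Cut $B$ into between $\bar n/8$ and $\bar n/2$ equal squares $B'$. Fix the positions of the other carriers. If one of them lies in $B'$, the function $x\mapsto\phi_x$ vanishes there. Effective resistances across a slight enlargement of $B'$ are at most $C\Lambda$. So the squared norm of this function on $B'$ is at most $C(R^2/\bar n)\Lambda$ times its Dirichlet energy. Summing over $B'$ and over the other carriers,
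\[
\bar n/2\le\sum_{B'}\langle N_{B'}1_{N_{B'}\ge2}\rangle\le C(R^2/\bar n)\Lambda\,\epsilon\bar n=CM\Lambda .
\]
\epf

The choice $v=\epsilon$ gives the first bound in (\ref{bec}). Next let $0\le w\le A\epsilon$ vary by at most a bounded factor on each square of side $R$. The lemma with $v=\epsilon+w$ gives the operator inequality
\begin{equation}
K-w\cdot m\ge-C_A\,\bar\rho\sum_xw(x),\qquad w\cdot m=\sum_xw(x)m_x .
\label{op}
\end{equation}

Let $\langle f\rangle_0$ denote the integral of a function $f$ of one free walk, summed over its starting point.

\begin{lemma}
Let $k$ run over finitely many integers in one residue class modulo 6. Let $f_k\ge0$ be a function of one line during $[(k-1)T,(k+1)T]$. Suppose that for all $x$
\[
w_k(x):=T^{-1}\sum_{y}\sum_\pm e^{-|x-y|/R}\,{\rm E}[f_k\,|\,X_{(k\pm1)T}=y]\le A .
\]
Then ${\bf E}\prod_k\prod_{{\rm lines}\ X}(1+f_k(X))\le\exp(C_A\bar\rho\sum_k\langle f_k\rangle_0)$.
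\end{lemma}

\pf Consider the window $[(k-2)T,(k+2)T]$. Expand the product over lines, and drop the avoidance constraints on the selected lines. The resulting kernel is bounded by that of
\[
\sum_j\frac1{j!}\sum_{x_i,y_i}\prod_{i=1}^jq(x_i,y_i)\;c^\dagger_{y_1}\cdots c^\dagger_{y_j}\,e^{-4TK}\,c_{x_1}\cdots c_{x_j},
\]
where $q(x,y)$ is $e^{4M}$ times the integral of $f_k$ over free paths from $x$ to $y$. The row and column sums of $q$ are at most $Cw_k$. By the Cauchy-Schwarz inequality and $K\ge0$, the matrix element between $\Phi$ and $\Phi'$ is at most $\|e^{Cw_k\cdot m}\Phi\|\,\|e^{Cw_k\cdot m}\Phi'\|$.

It remains to bound $\|e^{Cw_k\cdot m}e^{-TK}\|$. Differentiate the squared norm of $e^{(s/T)Cw_k\cdot m}e^{-sK}\Phi$ in $s$. Across an edge, $w_k$ changes by at most $Cw_k/R$. So the Hermitian part of the generator is at least $K-C_AT^{-1}w_k\cdot m$. By (\ref{op}), the norm is at most $\exp(C_A\bar\rho\sum_xw_k(x))$, and $\sum_xw_k(x)\le C\langle f_k\rangle_0$. The enlarged windows $[(k-3)T,(k+3)T]$ do not overlap, so these bounds multiply.
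\epf

We use the lemma mostly as follows. For each $k$ take disjoint squares of side comparable to $R$. Take properties ${\cal Q}_i$ of a line, each of which forces a visit to its own square during the window. Let $Z$ be the number of squares visited. It is at most a constant times one plus the number of successive displacements by $R$. So $Z$ has bounded exponential moments of every order, even given the position at one time. Since $e^{a\sum_i1_{{\cal Q}_i}}-1\le\sum_i1_{{\cal Q}_i}e^{aZ}$, the lemma gives, for every fixed $a>0$,
\begin{equation}
{\bf E}\exp\Big(a\sum_i\#\{\mbox{lines with }{\cal Q}_i\}\Big)\le\exp\Big(C_a\bar\rho\sum_i\langle1_{{\cal Q}_i}e^{aZ}\rangle_0\Big).
\label{mom}
\end{equation}

\subsection{Bridges and good cells.}

{\em Slice} $k$ is the time $kT$, and {\em slab} $k$ is the interval $[kT,(k+1)T]$. A {\em piece} is the part of a line in one slab. Divide each slab into $\lceil\Lambda^{20}\rceil$ short intervals of length $t_0$, and put $\ell_0=R\Lambda^{-5}$. A point is {\em isolated} at a given time if no other carrier is within $\ell_0$ of it.

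The capacity of a path on a time interval is the probability that an independent walk meets it during that interval, summed over the starting points of the walk. A piece is {\em regular} if on every short interval its diameter is at most $\ell_0/4$ and its capacity is at most $C_0t_0/\Lambda$.

Given a set of pieces, a {\em bridge} from $y$ to $y'$ is a regular path across the slab which avoids them and stays within $3R$ of the segment $yy'$. Let $Q$ be the total free weight of all such bridges.

\begin{lemma}
For a suitable $C_0$, independent of $M$, the following hold.

(a) A free walk across a slab is irregular with probability at most $\Lambda^{-100}$.

(b) Let $X$ be regular, and let $y,y'$ be farther than $\ell_0$ from its initial and final points respectively. The regular paths from $y$ to $y'$ which meet $X$ have weight at most $C\lambda/T$.

(c) Let $y,y'$ be isolated, with $|y-y'|\le CR$. Suppose that all pieces coming within $4R$ of the segment $yy'$ are regular. Suppose also that in this region, at each subdivision time, every square of side $s\ge\ell_0$ holds at most $C\bar\rho s^2+2\sqrt\Lambda$ carriers. Then $Q\ge c/T$.
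\end{lemma}

\pf (a) The diameter condition fails with probability at most $C\Lambda^{20}e^{-c\Lambda^5}$.

For the capacity, take an interval of length $t_1\approx\sqrt{t_0}$. Summed over its starting point, a second walk spends expected time $2t_1$ on top of $X$ during the doubled interval. After a meeting in the first half, it spends there on average at least $\int_0^{t_1}p_{2t}(x,x)dt\ge c\Lambda$. So the mean capacity is at most $Ct_1/\Lambda$.

The capacity is subadditive in time, and is at most $1+4t_1$ plus the number of jumps of $X$. By transitivity, the capacities of successive intervals are independent and identically distributed. Chebyshev's inequality gives a failure probability $O(\Lambda^2/t_1)$ for each short interval.

(b) A regular walk from $y$ cannot meet $X$ in the first short interval. The probability that it is regular and meets $X$ in the short interval starting at $t\ge t_0$ is at most
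\begin{equation}
\frac{Ct_0}{\Lambda t}\exp\big[-(|y-X_t|-\ell_0)_+/\sqrt t\,\big].
\label{hit}
\end{equation}
The sum over $t\le T/2$ is at most $C\lambda$, and the rest of the path contributes a factor $C/T$. Meetings in the second half are treated by time reversal.

(c) Sum (\ref{hit}) over the pieces, using the density assumption. From an isolated point, a regular walk meets some piece within time $\theta T$ with probability at most $C\theta+C\Lambda^{-1/2}\ln\Lambda$.

Fix a small $\theta$ and cut the slab into about $1/\theta$ stages of duration about $\theta T$. Place a chain of balls of radius $\sqrt{\theta T}$ along $yy'$, one for each stage. In one stage a free walk passes from any point of a ball into the next ball, moving less than $R$, with probability at least $c_0>0$ independent of $\theta$. Irregularity and a non-isolated arrival have probability $o(1)$. So each stage succeeds with probability at least $c_0/2$.

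Run such stages forward from $y$ and backward from $y'$, until two middle stages remain. Their restricted kernels are bounded by the free kernel, and have lost mass at most $C\theta+o(1)$. Their convolution is therefore at least $(c-C\theta-o(1))/(\theta T)$, with $c$ independent of $\theta$.
\epf

Cut the torus into $n'\times n'$ squares $u$ of side $\ell\in[C_1R,2C_1R]$. A {\em cell} is a pair $(u,k)$. Shift the center of $u$ horizontally by $(-1)^k\ell/4$. Around this point take three squares $B\subset D\subset D^*$, of sides $R$, $\ell/3$ and $C_2\ell$. The squares $D$ of consecutive slices are disjoint. The absolute constant $C_2$ is so large that $D^*$ contains, with a margin, all the bridges built near this cell in subsection D.

A carrier on slice $k$ is {\em usable} in $(u,k)$ if its line stays in $D$ during slabs $k-1$ and $k$, and is isolated on slices $k-1$, $k$ and $k+1$. The cell is {\em good} if
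\begin{itemize}
\item all pieces of these two slabs which meet $D^*$ are regular;
\item at their subdivision times, every square of side $s\ge\ell_0$ holds at most $C_3\bar\rho s^2+2\sqrt\Lambda$ carriers of $D^*$;
\item at least $c_1\Lambda$ carriers are usable.
\end{itemize}
Otherwise it is {\em bad}. This depends only on the pieces of the two slabs which meet $D^*$. The cell is {\em safe} if it stays good whenever we remove at most 20 pieces and add at most 20 regular pieces in each slab.

\begin{lemma}
The constants $M,c_1,C_1,C_3$ can be chosen so that any $q$ given cells are all unsafe with probability at most $p^q$, where $p\to0$ as $\epsilon\to0$.
\end{lemma}

\pf Put $j=\lceil4c_1\Lambda\rceil$. A cell is safe unless one of the following occurs.
\begin{enumerate}
\item Fewer than $j$ pieces of slab $k$ meet $B$, and all of them are regular.
\item At least $j/2$ lines meet $B$ in slab $k$ and leave $D$ during the two slabs.
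\item The density condition fails with $\sqrt\Lambda$ in place of $2\sqrt\Lambda$.
\item An irregular piece of the two slabs meets $D^*$.
\item Two carriers of $D^*$ are within $\ell_0$ of each other on one of the three slices.
\end{enumerate}
At the cost of a factor $C^q$ we may pass to $cq$ cells with the same kind of failure. We may also require that their $k$ agree modulo 6, that their squares $D^*$ at equal $k$ be disjoint, and in case 5 that the same one of the three slices be involved. All the bounds below are per cell.

{\sl Case 1.} Let $a^\dagger=|B|^{-1/2}\sum_{x\in B}c_x^\dagger$. Insert $(a^\dagger)^j1_{N_B\le j}$ on slice $k$ and its adjoint on slice $k+1$. By operator norms, the expectation is at most $(2j)!/j!\le4^jj!$.

For a lower bound, keep only the configurations in which the original lines satisfy case 1 and the $j$ new lines are regular and stay in $B$. A walk started uniformly in $B$ is regular and stays there with probability at least an absolute constant $c_0$. It meets a given regular piece with probability at most $C_0T/(\Lambda|B|)\le C/\Lambda$. For a small absolute $c_1$, it therefore also avoids $2j$ given pieces with probability at least $c_0/2$.

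So the expectation is at least $j!\,(c_0e^M/2)^j$ times the probability of case 1. The choice $e^M=8e/c_0$ bounds this probability by $e^{-j}$.

{\sl Case 2.} Use (\ref{mom}) with $a=1$ and the squares $B$. As $C_1$ grows, $\langle1_{\cal Q}e^Z\rangle_0/T$ tends to zero. For large $C_1$ the bound is $e^{-j/4}$.

{\sl Case 3.} It suffices to test the squares of dyadic grids of sides $2^i\ell_0$, with $C_3$ and $\sqrt\Lambda$ divided by constants. The number of choices of a square and a time is polynomial in $\Lambda$. For each choice $\langle1_{\cal Q}e^Z\rangle_0\le Cs^2$. For large $C_3$, (\ref{mom}) gives the bound $e^{-c\sqrt\Lambda}$.

{\sl Case 4.} Lemma 5(a) and H\"older's inequality give $\langle1_{\cal Q}e^{aZ}\rangle_0\le C_aT\Lambda^{-25}$. The bound is $e^{-a}(1+o(1))$, and $a$ is arbitrary.

{\sl Case 5.} The two carriers lie in one of $C\Lambda^{10}$ squares of side $2\ell_0$. Apply Lemma 4 with $f_k$ equal to $\Lambda^9$ times the indicator of being in a chosen square on that slice. Here $w_k\le1$, and $\bar\rho\langle f_k\rangle_0\le C$ per cell. The bound is $C\Lambda^{10}\Lambda^{-18}$.
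\epf

\subsection{Random routes.}

Choose $n-1$ to be a power of two in $[n',2n')$, and fix two end cells $(u_1,1)$ and $(u_n,n)$. Distances between cells are measured in units of $\ell$.

We first construct an unpredictable path in the sense of \cite{bpp}. Let $I$ run over the intervals $1+[i2^{j-1},(i+2)2^{j-1}]$ contained in $[1,n]$, with $j\ge1$. Let $\varphi_I$ be the tent function of height one on $I$, and let the $\xi_I$ be independent and uniform on $[0,1]^2$. The {\em base path} $g(k)$ is the integer part of the linear interpolation from $u_1$ to $u_n$ plus $\sum_I\xi_I|I|^{3/4}\varphi_I(k)$. Its steps are bounded by an absolute constant.

Condition on the $\xi_I$ whose intervals begin before $k$. For $k'>k$ put $s=\min(k'-k,n-k')$. If $s\ge2$, some remaining interval has $|I|\ge s/2$ and $\varphi_I(k')\ge1/2$. So $g(k')$ takes any given value with conditional probability at most $C(1+s)^{-3/2}$. This is summable in $k'$. Expanding the exponential in time-ordered terms, we find an absolute $a_0>0$ such that two independent base paths satisfy
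\begin{equation}
{\rm E}\exp\Big(a_0\sum_ke^{-|g(k)-g'(k)|}\Big)\le2 .
\label{eit}
\end{equation}

We avoid the bad cells by the construction of Lipschitz percolation \cite{lip}. A {\em ladder} through a set ${\cal B}$ of cells is a self-avoiding sequence of pairs $(k,j)$, with $1\le k\le n$ and $j\ge0$, which starts at height $j=0$. Each step is either a descent $(k,j)\to(k\pm1,j-1)$ or a climb $(k,j)\to(k,j+1)$. The climb is allowed only if $(g(k)+je_1,k)\in{\cal B}$, where $e_1$ is the horizontal unit vector.

Let $\zeta(k)$ be the greatest height reached in column $k$. Then $|\zeta(k+1)-\zeta(k)|\le1$, and the {\em route} $\gamma(k)=g(k)+\zeta(k)e_1$ avoids ${\cal B}$.

A ladder with $q$ climbs has at most $q$ descents. So at most $C^q$ of them end in a given column, and for $q\le n'/2$ each uses $q$ distinct cells. There are at most $C^n$ base paths. By Lemma 6, with probability at least $0.99$ none of them has a ladder with $\lfloor n'/2\rfloor$ climbs through unsafe cells. We assume this event from now on.

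For two routes let $O=\{k:|\gamma_1(k)-\gamma_2(k)|\le C_4\}$, with $C_4$ much larger than $C_2$. Take $C_5$ much larger than $C_4$, and put $O_0=\{k:|g(k)-g'(k)|\le C_5\}$.

Call $(k,q)$, with $q\ge1$, an {\em anchor} if $|g(k)-g'(k)|\le C_5q$ and one of $g,g'$ has a ladder through unsafe cells with $q$ climbs ending in column $k$. Let $Y$ be the union of the intervals $[k-3q,k+3q]$ over all anchors. Put
\[
\Phi(\omega)={\rm E}_{g,g'}\big[18^{|Y|}e^{a_1|O_0|}\big],\qquad a_1=a_0e^{-C_5}/2,
\]
where $\omega$ is the world line configuration.

By the Vitali covering lemma there are anchors with disjoint intervals and $|Y|\le21\sum q$. Their ladders use distinct cells. So Lemma 6 gives, for small $p$,
\[
{\bf E}\,18^{|Y|}\le\prod_k\Big(1+\sum_{q\ge\max(1,|g(k)-g'(k)|/C_5)}(Cp)^q\Big)\le\exp\Big(\frac{a_0}2\sum_ke^{-|g(k)-g'(k)|}\Big).
\]
With (\ref{eit}) we get ${\bf E}\Phi\le2$. Let ${\cal G}$ be the event that there is no long ladder and $\Phi\le20$. Then ${\bf P}({\cal G})\ge3/4$.

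\begin{lemma}
Fix $\omega^*\in{\cal G}$, two base paths $g,g'$, and a subset ${\cal B}$ of the unsafe cells of $\omega^*$. Consider the pairs of routes $\gamma_1,\gamma_2$, with $\zeta(1)=\zeta(n)=0$, obtained from $g,g'$ and from subsets ${\cal B}_1,{\cal B}_2$ of the unsafe cells. Require that ${\cal B}_1$ differ from ${\cal B}$ only within $C_4$ in space and 2 in time of $\gamma_2$, and likewise with 1 and 2 exchanged. There are at most $9^{|Y|}$ such pairs, and each has $O\subset Y\cup O_0$.
\end{lemma}

\pf Let $q(k)$ and $q'(k)$ be the greatest numbers of climbs of ladders through unsafe cells ending in column $k$, for $g$ and $g'$. They bound $\zeta_1(k)$ and $\zeta_2(k)$. This gives the assertion about $O$.

Suppose that $\zeta_1(k)$ differs from the value computed from ${\cal B}$. Then $q(k)\ge1$, and $\gamma_2$ passes near one of these ladders at a time $k'$ with $|k'-k|\le q(k)+2$. At both times $k$ and $k'$ we then have $|g-g'|\le C_5\max(q(k),q'(k'))$. The larger of $q(k)$ and $q'(k')$ defines an anchor whose interval contains $k$.

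So outside $Y$ both heights are determined. Inside $Y$, each has at most three values given the previous one.
\epf

\subsection{Removing one world line.}

Let $D$ and $D'$ be the squares of the two end cells. Put $c(D)=\sum_{x\in D}c_x$ and $\tau=(n-1)T$, and define
\[
Z_-=\langle\psi,c^\dagger(D')e^{-\tau K}c(D)\psi\rangle,\qquad Z_+=\langle\psi,c(D')e^{-\tau K}c^\dagger(D)\psi\rangle .
\]
These are the total masses of positive world line measures ${\bf P}_\mp$, with one line fewer or one line more between slices 1 and $n$. Since $\|c^\dagger(D)\psi\|^2\le|D|(\langle N_D\rangle+1)$, Lemma 3 gives $Z_+\le CT\Lambda$.

Draw $\omega$ from ${\bf P}$, draw $g$, and form the route avoiding the bad cells of $\omega$. Keep the outcome only if $\omega\in{\cal G}$ and $\zeta(1)=\zeta(n)=0$. This has probability at least $1/2$.

For each $k$ choose $x_k$ uniformly among the ${\cal N}_k\ge c_1\Lambda$ usable carriers of the cell $(\gamma(k),k)$. In each slab $1\le k<n$ remove the two pieces $x_k\to y_k'$ and $y_k\to x_{k+1}$. They are different, since they lie in disjoint squares. In their place insert a bridge $y_k\to y_k'$, drawn from the free measure divided by the total weight $Q_k$. Lemma 5(c) gives $Q_k\ge c/T$.

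The result $\omega'$ is a configuration of ${\bf P}_-$, with a carrier annihilated at $x_1$ and one created at $x_n$. Its density $F(\omega')$ with respect to ${\bf P}_-$ is a sum over {\em reconstructions}. A reconstruction consists of $g$, the route, a designated bridge in each slab of $\omega'$, the points $x_2,\dots,x_{n-1}$, and the restored pieces. We integrate $g$ against its law and the restored pieces against their free measures. The weight is
\[
\prod_{k=1}^{n-1}\frac{e^M}{Q_k}\prod_{k=1}^n\frac1{{\cal N}_k}
\]
if the operation can produce $\omega'$ in this way, and zero otherwise. The Cauchy-Schwarz inequality gives
\begin{equation}
\frac14\le\Big(\int F\,d{\bf P}_-\Big)^2\le Z_-\int F^2\,d{\bf P}_- .
\label{cs}
\end{equation}

\begin{lemma}
For small $\epsilon$ and large $L$, $\int F^2\,d{\bf P}_-\le C(T\Lambda)^{-2}Z_+$.
\end{lemma}

\pf The square $F^2$ is a sum over two reconstructions $\omega_1,\omega_2$ of the same $\omega'$. We map each such pair to configurations $\omega''$ of ${\bf P}_+$, and bound the density of the image.

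{\sl Step 1: the map.} Call slab $k$ {\em exceptional} if one of the following holds:
\begin{itemize}
\item[(a)] both reconstructions designate the same bridge;
\item[(b)] their points $x^1$ and $x^2$ are within $\ell_0$ of each other on slice $k$ or $k+1$;
\item[(c)] a piece restored by one meets a piece restored by the other.
\end{itemize}
The set ${\cal E}$ of exceptional slabs lies in $O$. It contains $1$ and $n-1$, because $x_1$ and $x_n$ are shared.

Start from $\omega_1$. In every slab outside ${\cal E}$, carry out the second reconstruction as well. In a maximal run of $l$ exceptional slabs, starting on slice $k$, add instead a {\em repair line} from $x_k^2$ to $x_{k+l}^2$. It consists of $l$ bridges through isolated points of the squares $D$ along $\gamma_2$. On slice 1 or $n$, its endpoint is any isolated point of $D$ or $D'$. This defines $\omega''$.

In a run the two routes are close, and the cells of $\gamma_1$ are good in $\omega_1$. An endpoint of a run on an inner slice is isolated from $\omega_1$, because it is usable in $\omega_2$ and (b) fails in the adjacent slab. So Lemma 5(c) applies. The repair lines have total weight at least $c^l/T$, with an additional factor $T$ for each free endpoint. We insert the integral over repair lines, divided by this total weight.

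{\sl Step 2: the cost of a run.} Fix $\omega'$, the first reconstruction, $\gamma_2$, and the endpoints of the run. We sum over the variables of the second reconstruction inside the run.

Each slab has at most $C\Lambda$ possible designations. The two restored pieces and $1/Q_k$ give a factor at most $C/T$. Each interior point has at most $CT$ positions and carries $1/{\cal N}_k\le C/\Lambda$. The product of these bounds is $C^l\Lambda/T$.

Each slab other than $1$ and $n-1$ gains a further factor $C\lambda$:
\begin{itemize}
\item In case (b), an interior point has only $C\ell_0^2$ positions. This gains $\Lambda^{-10}$, shared by at most two slabs.
\item In case (a), there is only one designation.
\item If only (c) holds, the endpoints of the restored pieces are more than $\ell_0$ apart, and Lemma 5(b) applies.
\end{itemize}
The choice of a case for each slab costs only $C^l$.

The two endpoints of the run carry $C/\Lambda^2$. For an inner run, once $\omega''$ is given, $x_k^2$ has at most $C\Lambda$ values, and the repair line determines $x_{k+l}^2$. After division by the repair weight, an inner run thus costs $(C\lambda)^l$.

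For the first and the last run, the source in $\omega''$ identifies the repair line. Each costs $C(C\lambda)^{l-1}/(T\Lambda)$. If one run covers all slabs, it costs $C(C\lambda)^{n-3}/(T^2\Lambda)$, which is below $(T\Lambda)^{-2}$ for large $n$. Summing over ${\cal E}\subset O$ gives at most $C(T\Lambda)^{-2}(1+C\lambda)^{|O|}$.

{\sl Step 3: the bridges.} Fix $\omega''$, the routes, ${\cal E}$, and the remaining chosen points. These determine the restored pieces, whose free measures and factors $e^M$ are now part of ${\bf P}_+$. What remains of $\omega'$ is its designated bridges, integrated against their free measures divided by $Q_k^1$ and $Q_k^2$.

In an exceptional slab only the first bridge is integrated, and the integral is at most one. For $k\notin O$ neither bridge affects the other, and the integral is again at most one. In the remaining slabs, each $Q_k^i$ depends on the other bridge. By Lemma 5(b) and $Q_k^i\ge c/T$, deleting that bridge increases $Q_k^i$ by at most a factor $1+C\lambda$. So the integral is at most $(1+C\lambda)^2$.

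{\sl Step 4: the points.} Every $x_k^1$ is usable in $\omega''$, since all the points added to the slices of $\omega_1$ are isolated. Likewise every $x_k^2$ not adjacent to an exceptional slab is usable in $\omega''$.

For $k\notin O$, the usable carriers of the cell $(\gamma_i(k),k)$ are the same in $\omega''$ and $\omega_i$. For $k\in O$ their numbers differ by at most $C$, because a bounded number of pieces has changed and isolated points are $\ell_0$ apart. So summing over these points with their factors $1/{\cal N}_k$ gives at most $(1+C/\Lambda)^{2|O|}$.

{\sl Step 5: the routes.} For the given $\omega''$, fix one $\omega^*\in{\cal G}$ which occurs as $\omega_1$. Then $\omega''$, and every $\omega_1$ and $\omega_2$ leading to it, differ from $\omega^*$ by at most 20 pieces per slab. All added pieces are regular. So their bad cells are unsafe in $\omega^*$.

Moreover $\omega_1$ differs from $\omega''$ only near $\gamma_2$, and $\omega_2$ differs from $\omega''$ only near $\gamma_1$. Lemma 7 therefore applies, with ${\cal B}$ the bad cells of $\omega''$. Collecting all factors, the density of the image with respect to ${\bf P}_+$ is at most
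\[
\frac C{(T\Lambda)^2}\,{\rm E}_{g,g'}\big[9^{|Y|}(1+C\lambda)^{|Y|+|O_0|}\big]\le\frac C{(T\Lambda)^2}\,\Phi(\omega^*)\le\frac{20C}{(T\Lambda)^2}.
\]
\epf

By (\ref{cs}), Lemma 8 and $Z_+\le CT\Lambda$, we have $Z_-\ge cT\Lambda$ for every pair of end cells. There are at least $c|G|^2/T^2$ such pairs, and all matrix elements are nonnegative. Since $K\ge0$,
\[
\|c(G)\psi\|^2\ge\langle c(G)\psi,e^{-\tau K}c(G)\psi\rangle\ge c|G|^2\Lambda/T .
\]
This is the second bound in (\ref{bec}). The proof of Theorem 1 is complete.

\section{Square lattice.}

On an $L\times L$ square torus with $L$ even, take as patterns the four columnar dimer coverings. Each bond lies in exactly one of them. Translations and the rotation by $\pi/2$ permute them transitively, which is (P1).

For a horizontal pattern, the translations by $(2,0)$ and $(0,1)$, together with the reflection in the perpendicular bisector of a dimer, act transitively on the sites. This is (P2). Each dimer has neighbors to its left, to its right, above and below. So $G$ is a rectangular lattice, which is (P3).

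Sections III and IV used nothing else about the lattice. Theorem 1 therefore holds for the Hamiltonian (\ref{model}) on the square lattice, with the same $\mu_c$. The solid is now fourfold degenerate, and the supersolid breaks the lattice rotations as well as the translations.

\section{Implication for Quantum Monte-Carlo simulations.}

We have done no simulations, but the theorem has two consequences for them. First, the absence of a sign problem does not exclude a continuous transition from a VBS to a VB-SS. So the first order transition found in \cite{jk} is not forced by the symmetries or by the sign structure.

Second, Eq.~(\ref{main}) shows where the logarithm appears. With $L\to\infty$ taken first, $\delta f/(\mu-\mu_c)$ diverges like $\ln[1/(\mu-\mu_c)]$, as expected for a planar dilute gas \cite{schick}. The ratio $n_0/\delta f$ stays between two positive constants and carries no logarithmic factor. In these models the correction should be sought by plotting against the chemical potential, since a plot of $n_0$ against the doping has no such factor at leading order.

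\section{Conclusions.}

We have proved that finite range, fully symmetric boson models on the honeycomb and square lattices have a gapped VBS at half filling and a VB-SS just above it. The transition is continuous, with $z=2$, $\nu=1/2$, $\eta=0$, and the doping and the condensate density rise as $\epsilon\ln(1/\epsilon)$. This realizes the phase and the transition proposed in \cite{ye}, and determines the power of the logarithm.

The result has the following limits. The range $r$ is a large constant which we have not optimized. The Hamiltonians conserve the types and the number of carriers, and we have not proved stability under perturbations which break these extra conservation laws. The hard core limit, the vacancy side and the pure ring exchange model are not covered. We have proved off-diagonal long-range order, but not a lower bound on the superfluid stiffness, and the constants in (\ref{main}) are not sharp. Finally, we exclude the sublattice CDW, but not a further modulation of the carriers, of amplitude $O(\delta f)$, in the infinite system.

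\end{document}
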